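\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\n{\nabla}
\def\p{\partial}
\def\r{\rho}
\def\t{\tau}
\def\w{\omega}
\def\vp{\varphi}
\def\cN{{\mathcal N}}
\def\cK{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp regularity for an obstacle-like problem with logarithm]{Sharp regularity for weak solutions of a two-phase obstacle-like problem with logarithmic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\Delta u=\l_+(-\log u^+)1_{\{u>0\}}-\l_-(-\log u^-)1_{\{u<0\}}
\]
in dimension $n\ge2$, for arbitrary real $\l_\pm$. Kriventsov and Shahgholian showed that energy minimizers have log-Lipschitz gradient when $\l_\pm>0$. We prove that all distributional solutions have this regularity if and only if $\l_++\l_-\ge0$, and that all minimizers have it if and only if $\l_++\l_-\ge0$ or $n=2$.

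The proof also gives a pointwise estimate for the Hessian. When $\l_\pm>0$, we show that the best asymptotic constant in the log-Lipschitz estimate is $2\max\{\l_+,\l_-\}$.
\end{abstract}

\maketitle

\section{Introduction and Main results}

In \cite{KS}, Kriventsov and Shahgholian consider the two-phase equation
\begin{equation}\label{eq:main}
\Delta u=-\l_+(\log u^+)1_{\{u>0\}}+\l_-(\log u^-)1_{\{u<0\}}
\end{equation}
with $\l_\pm>0$, and use a Weiss-type monotonicity formula to show that $\n u$ is log-Lipschitz. Their solutions are minimizers of the associated energy. This energy is not convex, and as they point out, it is unclear whether a solution of \eqref{eq:main} has to minimize it. The one-phase problem had been treated by de Queiroz and Shahgholian \cite{QS}. Later work, also in the variational setting, concerns the one-phase free boundary \cite{AKS,DZ,DTZ} and stronger singularities \cite{FK}. We know of no later improvement of the estimate of \cite{KS}.

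Here we ask whether minimality is needed, which coefficients are allowed, and what the best constant is. There are two obstacles. Without minimality, the right-hand side of \eqref{eq:main} is only known to be integrable, so that even the continuity of $u$ is in question. Moreover, $-\log t$ is decreasing and has an unbounded derivative, so the subharmonicity of $(\p_eu)^\pm$, on which the classical two-phase theory rests \cite{U}, is not available.

Throughout, $n\ge2$, $0<R\le1$, and $\l_\pm$ are real numbers, not both zero. A \emph{solution} on $B_R$ is a function $u\in L^1(B_R)$ for which the right-hand side of \eqref{eq:main} is locally integrable and \eqref{eq:main} holds in the sense of distributions. Every minimizer is a solution (Proposition \ref{prop:subopt}).

\begin{theorem}\label{thm:main}
Let $\l_++\l_-\ge0$, and let $u$ be a solution on $B_R$. Then $u\in C^1(B_R)$ and
\begin{equation}\label{eq:loglip}
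|\n u(x)-\n u(y)|\le C|x-y|\big(1+|\log|x-y||\big)\qquad\text{for }x,y\in B_{R/2}.
\end{equation}
Moreover, on $B_{R/2}\cap\{u\ne0\}$,
\begin{equation}\label{eq:hess}
|D^2u-(\Delta u)\,\nu\otimes\nu|\le C\big(1+|\log(|u|+|\n u|)|\big),
\end{equation}
where $\nu=\n u/|\n u|$ (any unit vector if $\n u=0$). In particular $|D^2u|\le C(1+|\log|u||)$ there. The constant depends only on $n,\l_\pm,R$ and a bound for $\|u\|_{L^1(B_R)}$.
\end{theorem}

The endpoint $\l_+=-\l_-$ is the no-sign problem $\Delta u=-\l_+\log|u|\,1_{\{u\ne0\}}$. For the coefficients considered in \cite{KS} we can identify the leading constant, which depends neither on the solution nor on the dimension.

\begin{theorem}\label{thm:const}
Let $\l_\pm>0$, put $\Lambda=\max\{\l_+,\l_-\}$, and let $u$ be a solution on $B_R$. For every $\e>0$,
\begin{align}
|\n u(x)-\n u(y)|&\le|x-y|\big((2\Lambda+\e)|\log|x-y||+C_\e\big)&&\text{for }x,y\in B_{R/2},\label{eq:sharp}\\
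(\sgn u)\,D^2u&\ge-\big(\e|\log|u||+C_\e\big)I&&\text{on }B_{R/2}\cap\{u\ne0\}.\label{eq:convex}
\end{align}
Here $C_\e$ depends on $\e$ and the same quantities as before. The number $2\Lambda$ cannot be lowered.
\end{theorem}

The last theorem covers the remaining coefficients, and shows that the range in Theorem \ref{thm:main} is exact.

\begin{theorem}\label{thm:unstable}
Let $\l_++\l_-<0$.
\begin{enumerate}
\item If $n=2$, every minimizer on $B_R$ satisfies the conclusions of Theorem \ref{thm:main}.
\item For every $n\ge2$ there are $R,c>0$ and a solution $u\in C^1(B_R)$ with
\[
|\n u(te_1)-\n u(0)|\ge c\,t|\log t|^2\qquad\text{for }0<t<R.
\]
If $n\ge3$, $u$ can be chosen to be a minimizer.
\end{enumerate}
\end{theorem}

In particular the modulus $t|\log t|^2$, obtained in \cite[Lemma 3.4]{KS} for general log-Lipschitz potentials, is attained when $n\ge3$.

Our substitute for minimality is a bound $|\{0<|u|<t\}|\le Ct^{c}$ in the phases where the coefficient is nonzero. Its proof adapts the stopping-time scheme of Bourgain's theorem on harmonic measure \cite{B}. We then follow the trace-free part of the averaged Hessian from scale to scale, instead of using a Weiss formula. For bounded right-hand sides this method is due to \cite{ASW,ALS,IMN}. The division of scales according to whether the affine or the quadratic part of $u$ dominates appears in \cite{DTW}, and at the endpoint we use the idea of \cite{ALS} that a large Hessian forces the zero set to be small. Theorem \ref{thm:unstable} is modeled on the unstable obstacle problem $\Delta u=-1_{\{u>0\}}$, whose singularities exist \cite{AW}, are unstable in the plane \cite{MW}, and can be stable in three dimensions \cite{ASW}.

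We do not know whether one may take $\e=0$ in \eqref{eq:sharp}, and we have not determined the best constant when one of the coefficients is nonpositive.

Section \ref{sec:prelim} contains notation and basic estimates. In Section \ref{sec:subopt} we prove the sublevel set bound and deduce $W^{2,q}$ regularity. Section \ref{sec:growth} controls the averaged Hessians, and Section \ref{sec:opt} derives Theorems \ref{thm:main}, \ref{thm:const} and \ref{thm:unstable}(1) from this. The examples of Theorem \ref{thm:unstable}(2) are built in Section \ref{sec:example}.

\section{Preliminary Analysis}\label{sec:prelim}

\subsection{Definitions and Notation}

Set
\[
\theta(t)=\l_+1_{\{t>0\}}-\l_-1_{\{t<0\}},\qquad f(t)=-\theta(t)\log|t|,\qquad F(t)=t\theta(t)(1-\log|t|),
\]
with $f(0)=F(0)=0$. Then $F'=f$ away from $0$, and \eqref{eq:main} reads $\Delta u=f(u)$. A \emph{minimizer} on $B_R$ is a function $u\in H^1(B_R)$ which minimizes
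\[
E(v)=\int_{B_R}\tfrac12|\n v|^2+F(v)
\]
over $u+H^1_0(B_R)$. Comparing a minimizer with $u\pm\vp$ gives
\begin{equation}\label{eq:second}
0\le\int|\n\vp|^2+F(u+\vp)+F(u-\vp)-2F(u)\qquad\text{for }\vp\in H^1_0(B_R).
\end{equation}
For $s,h$ in a bounded set, $|F(s+h)-F(s)|\le C|h|(1+|\log|h||)$. Hence, for $0<r\le\frac12$,
\begin{equation}\label{eq:F}
|F(s+h)-F(s)|\le C\min\big\{|\log r|(|h|+r^2),\ |h|(1+|\log|s||)\big\};
\end{equation}
for the second bound, use the mean value theorem when $|h|\le|s|/2$.

Replacing $u$ by $-u$ exchanges $\l_+$ and $\l_-$. Whenever $\l_++\l_-\ge0$ we therefore assume that $\l_+\ge|\l_-|$. Unless stated otherwise, constants depend on $n,\l_\pm,R$ and a bound for $\|u\|_{L^1(B_R)}$, and in local estimates also on the compact set concerned. For matrices, $|\cdot|$ is the Euclidean norm, $A:B$ the inner product, and $\|\cdot\|$ the operator norm. We fix
\[
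q=2n,\qquad r_k=2^{-k},\qquad L_k=|\log r_k|,\qquad\Sigma=B_1\setminus B_{1/2},\qquad\|g\|_{s,k}=\Big(\fint_{B_{r_k}}|g|^s\Big)^{1/s}.
\]

\subsection{Basic Estimates}

\begin{lemma}\label{lem:kato}
Let $u$ be a solution or a minimizer. Then $|u|\le C$ locally in $B_R$. If $\l_+\ge|\l_-|$, then
\begin{equation}\label{eq:kato}
\Delta v\ge-|\theta(u)|\log|v|\,1_{\{v\ne0\}}\ge c1_{\{v\ne0\}}-C|v|
\end{equation}
for each of the following functions: $v=u^+$ and $v=u^-$ if $\l_->0$; $v=u^+$ if $\l_-=0$; $v=u$ if $\l_-<0$. In the last two cases $\Delta u\ge f(u)$.
\end{lemma}

The sets $\{v\ne0\}$ for these $v$ make up the set $\cN=\{\theta(u)\ne0\}$.

\begin{proof}
For a solution, Kato's inequality gives $\Delta(\pm u-t)^+\ge\pm f(u)1_{\{\pm u>t\}}$ for $t\ge0$. A minimizer is continuous (\cite{GG}; see \cite[Proposition 2.2]{KS}), so it solves \eqref{eq:main} classically in $\{u\ne0\}$, and the same inequality holds for $t>0$. Taking $t=1$, we see that $w=(|u|-1)^+$ satisfies $\Delta w\ge-Cw$, which gives the local bound. Letting $t\downarrow0$ gives the first inequality of \eqref{eq:kato} for $v=u^\pm$. The second follows from $-\log t\ge1-t$.

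It remains to show that $\Delta u\ge f(u)$ when $u$ is a minimizer and $\l_-\le0$. In this case $\theta\ge0$. For a test function $\vp\ge0$ and small $t>0$, the quotient $(F(u)-F(u-t\vp))/t$ is thus uniformly bounded below, and it is nonnegative on $\{u=0\}$. Fatou's lemma and $E(u)\le E(u-t\vp)$ give $\int f(u)\vp\le-\int\n u\cdot\n\vp$.
\end{proof}

For a function $w\in W^{2,q}(B_{r_N})$ and $k\ge N\ge1$, write
\[
H_k=\fint_{B_{r_k}}D^2w,\qquad A_k=H_k-\frac{\tr H_k}{n}I,\qquad\w_{s,k}=\|D^2w-H_k\|_{s,k}.
\]
We also set
\[
P[g]=\frac1{|B_1|}\int_\Sigma g(x)\Big(x\otimes x-\frac{|x|^2}nI\Big)\frac{dx}{|x|^{n+2}}.
\]
If $A$ is symmetric and trace-free, then $p(x)=Ax\cdot x$ has mean zero on spheres about the origin, and so
\begin{equation}\label{eq:sign}
A:P[\theta(p)]=\frac1{|B_1|}\int_\Sigma\frac{\theta(p)p}{|x|^{n+2}}=\frac{\l_++\l_-}{2|B_1|}\int_\Sigma\frac{|p|}{|x|^{n+2}}.
\end{equation}
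This identity explains the role of $\l_++\l_-$.

\begin{lemma}\label{lem:linear}
Let $g=\Delta w$ and $k\ge N$. The following hold with $C=C(n)$.
\begin{enumerate}
\item $A_{k+1}-A_k=-P[g(r_k\,\cdot)]$, and $|H_{k+1}-H_k|\le C\|g\|_{1,k}$.
\item For $s\in\{2,q\}$, $j\ge1$ and $b\in\R$, $\ \w_{s,k+j}\le C2^{-j}\w_{s,k}+C(n,j)\|g-b\|_{s,k}$.
\item If $\w_{q,N}\le MN$ and $\|g\|_{q,i}\le Mi$ for all $i\ge N$, then $\w_{q,k}\le CMk$ and
\[
|\n w(x)-\n w(0)-A_kx|\le CMkr_k\qquad\text{on }B_{r_k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth $w$, integration by parts gives
\[
r\frac d{dr}\fint_{B_r}D^2w=\frac12\fint_{B_r}(r^2-|x|^2)D^2g=\frac n{r^2}\fint_{\p B_r}g\,x\otimes x-I\fint_{B_r}g.
\]
Take trace-free parts, integrate in $r$, and approximate. Since $\tr H_k=\fint_{B_{r_k}}g$, this proves (1).

For (2), let $w_0$ be the Newtonian potential of $(g-b)1_{B_{r_k}}$. The Calder\'on--Zygmund estimate gives $\|D^2w_0\|_{s,k}\le C\|g-b\|_{s,k}$. The matrix $D^2(w-w_0)$ is harmonic in $B_{r_k}$, so its mean oscillation decays linearly with the radius. This proves (2).

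Iterating (2) with $b=0$ and a fixed $j$ for which $C2^{-j}\le\frac12$ gives $\w_{q,k}\le CMk$. The rest of (3) follows from Morrey's inequality and $|\tr H_k|\le Mk$.
\end{proof}

\section{Suboptimal Regularity}\label{sec:subopt}

The aim of this section is to show that $f(u)$ has size $|\log r|$, on average, in every ball of radius $r$. We begin with a lemma which does not involve the equation.

\begin{lemma}\label{lem:cubes}
Let $v\in L^1(B_2)\cap W^{1,1}_{\rm loc}(B_2)$, $C_0\ge1$ and $0<\r<1$. Let $S\subset B_1$ be a measurable set on which $|v|\le\r^3$. Assume that
\begin{enumerate}
\item[(a)] $r\int_{B_{r/2}(x)}|\n v|\le C_0\int_{B_r(x)}|v|$ whenever $B_r(x)\subset B_2$ and $r\le1$;
\item[(b)] $r^{n+2}\le C_0\int_{B_r(x)}|v|$ whenever $x\in S$ and $\r\le r\le1$.
\end{enumerate}
Then $|S|\le C(\r\|v\|_{L^1(B_2)})^\b$, where $C$ and $\b>0$ depend only on $n$ and $C_0$.
\end{lemma}

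\begin{proof}
By (b) with $r=1$, we may assume that $\r$ is smaller than any given constant depending on $n,C_0$. Cover $B_1$ by dyadic cubes of a fixed small size whose triples lie in $B_2$. For a dyadic subcube $Q$ of one of these, let $d_Q$ be its side length and $I(Q)=\int_{3Q}|v|$. Put $\a=(n+3)\b$, with $\b$ small and chosen below. It suffices to show that
\begin{equation}\label{eq:ind}
|S\cap Q|\le(4C_0\r)^\b\,d_Q^{\,n-\a}\,I(Q)^\b\qquad\text{whenever }d_Q\ge\r.
\end{equation}
We may assume that $Q$ meets $S$, so that $d_Q^{n+2}\le C_0I(Q)$ by (b). If $d_Q<4\r$, the right-hand side of \eqref{eq:ind} is then at least $|Q|$. Now let $d_Q\ge4\r$, and assume \eqref{eq:ind} for smaller cubes. Fix $\t=\t(n)\in(0,1)$ with $(n+3)\log4+2^{-n}\log\t<0$.

\emph{Case 1: $\int_Q|v|\le\t I(Q)$.} Divide $Q$ into $4^n$ equal cubes $Q'$. All have $I(Q')\le I(Q)$. The $2^n$ central ones have $3Q'\subset Q$, and hence $I(Q')\le\t I(Q)$. Summing \eqref{eq:ind} over the $Q'$ gives \eqref{eq:ind} for $Q$ with the extra factor
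\[
4^\a(1-2^{-n}+2^{-n}\t^\b).
\]
At $\b=0$ this equals $1$ and has negative derivative, so it is at most $1$ for all small $\b$.

\emph{Case 2: $\int_Q|v|>\t I(Q)$.} Let $w=|Q||v|/I(Q)$, and rescale $Q$ to the unit cube. Then $\t<\int w\le1$, and $\int|\n w|\le C$ by (a) and a covering. By the Sobolev and H\"older inequalities, $|\{w>\t/2\}|\ge c_1$ for some $c_1(n,C_0)>0$. On $S$ we have $w\le C_0\r<\t/8$.

Let $w_j$ be obtained by averaging $w$ over the dyadic cubes of generation $j$. Poincar\'e's inequality gives $\|w-w_j\|_{L^1}\le C2^{-j}$. Set $\t_j=\frac\t8(1+2^{-j/2})$ and fix $j_0\ge1$. For almost every $x\in S\cap Q$ there is a first $j\ge j_0$ with $w_j(x)\le\t_j$, and we select the cube of generation $j$ containing $x$. The selected cubes are disjoint.

Those of generation $j_0$ lie in $\{w_{j_0}\le\t/4\}$, so their total volume is at most $1-c_1+C2^{-j_0}$. On those of generation $j>j_0$ we have $w_{j-1}-w_j\ge\t_{j-1}-\t_j\ge c2^{-j/2}$, so their total volume is at most $C2^{-j/2}$. Summing over the selected cubes $Q'$,
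\begin{equation}\label{eq:content}
\sum\Big(\frac{d_{Q'}}{d_Q}\Big)^{n-\a}\le2^{\a j_0}(1-c_1+C2^{-j_0})+C\sum_{j>j_0}2^{(\a-1/2)j}\le1,
\end{equation}
if first $j_0$ is large and then $\b$ is small.

In the original scale, each selected cube satisfies $|S\cap Q'|\le(4C_0\r)^\b d_{Q'}^{\,n-\a}I(Q)^\b$. If $d_{Q'}\ge\r$, this follows from the inductive hypothesis. If $d_{Q'}<\r$, it follows from $d_{Q'}^\a\le\r^\b\r^{(n+2)\b}\le(C_0\r I(Q))^\b$. Now \eqref{eq:content} gives \eqref{eq:ind}.
\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $v\in L^1(B_2)$ satisfy $\Delta v\ge c_01_{\{v\ne0\}}-C_0|v|$ with $c_0>0$. For $0<\r<1$,
\[
\big|\{x\in B_1:\ |v(x)|\le\r^3,\ v\not\equiv0\text{ on }B_{\r/2}(x)\}\big|\le C(\r\|v\|_{L^1(B_2)})^\b,
\]
where $C$ and $\b>0$ depend only on $n,c_0,C_0$. (Here $v\not\equiv0$ means that $v$ does not vanish almost everywhere.)
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:cubes}. The distribution $\Delta v+C_0|v|$ is a nonnegative measure. Testing it with a cutoff gives, for $B_r(x)\subset B_2$,
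\[
|\{v\ne0\}\cap B_{3r/4}(x)|+|\Delta v|(B_{3r/4}(x))\le Cr^{-2}\int_{B_r(x)}|v|.
\]
Writing $v$ on $B_{3r/4}(x)$ as a Green potential plus a harmonic function, we obtain (a).

Let $I(t)=\int_{B_t}|v|$ and $\frac12\le s<t\le1$. Covering $B_s$ by small balls, we find that
\[
|\{v\ne0\}\cap B_s|\le C(t-s)^{-2}I(t),\qquad\|v\|_{W^{1,1}(B_s)}\le C(t-s)^{-1}I(t).
\]
By the H\"older and Sobolev inequalities, $I(s)\le C(t-s)^{-1-2/n}I(t)^{1+1/n}$. De Giorgi's iteration shows that $I(\frac12)=0$ if $I(1)$ is below a small constant. The differential inequality is preserved by $v\mapsto r^{-2}v(x+r\,\cdot)$ for $r\le1$, so this proves (b).
\end{proof}

\begin{proposition}\label{prop:subopt}
Suppose that $u$ is a solution and $\l_++\l_-\ge0$, or that $u$ is a minimizer and $\l_\pm$ are arbitrary. Then $u$ is a solution, it is locally bounded in $W^{2,q}$ by a constant $C$, and
\begin{equation}\label{eq:avg}
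\Big(\fint_{B_r(x)}|f(u)|^q\Big)^{1/q}\le C|\log r|\qquad\text{for }x\in B_{R/2},\ r\le R/4.
\end{equation}
\end{proposition}

\begin{proof}
Fix a ball $B\subset\subset B_R$. We will show that $u$ is a solution and that
\begin{equation}\label{eq:level}
|B\cap\cN\cap\{|u|\le t\}|\le Ct^{\b/3}\qquad\text{for }0<t<1.
\end{equation}
This gives $\int_{B\cap\{|u|\le t\}}|f(u)|^q\le Ct^{\b/6}$. Taking $t=r^{6n/\b}$ yields \eqref{eq:avg}, and the $W^{2,q}$ bound follows from the Calder\'on--Zygmund estimate.

\emph{The case $\l_++\l_-\ge0$.} Let $S_\r$ be the set of $x\in B$ such that $|u(x)|1_\cN(x)\le\r^3$ and $|\cN\cap B_{\r/2}(x)|>0$. Lemmas \ref{lem:kato} and \ref{lem:sublevel}, applied on finitely many balls of a fixed radius, give $|S_\r|\le C\r^\b$ for small $\r$. This implies \eqref{eq:level}.

Suppose that $u$ is a minimizer. Then $u$ is harmonic outside $\overline\cN$. Indeed, it vanishes there if $\l_-\ne0$. If $\l_-=0$, it is nonpositive and subharmonic there, hence locally either zero or negative, and harmonic in both cases. Choose $0\le\eta\le1$ with $|\n\eta|\le C/\r$, equal to $1$ near $\overline\cN$ and vanishing at distance $\ge\r/2$ from $\cN$. For $\vp\in C_c^\infty(B)$ we have $\int\n u\cdot\n(\vp\eta)=\int\n u\cdot\n\vp$. Compare $u$ with $u+t\vp\eta$, where $t=\pm\r^4$. On $S_\r$ we use \eqref{eq:F}. At the other points where $\vp\eta\ne0$ we have $\eta=1$ and $|u|>\r^3$, and we use Taylor's formula. The result is
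\[
0\le t\int\n u\cdot\n\vp+t\int_{B\setminus S_\r}f(u)\vp+Ct^2\r^{-3}+C|t||\log\r|\r^\b.
\]
Dividing by $|t|$ and letting $\r\to0$ gives $\Delta u=f(u)$.

\emph{The case $\l_++\l_-<0$.} Let $x$ lie in a compact subset of $B_R$, let $r$ be small, and put $L=|\log r|$. In \eqref{eq:second} take $\vp=\sigma r^2L\eta$, where $\eta$ is a standard cutoff for $B_r(x)$ and $0<\sigma<1$. Since $F(\vp)+F(-\vp)\le-cL\vp$, \eqref{eq:F} gives
\[
0\le(C\sigma^2-c\sigma)r^2L^2+CL\fint_{B_r(x)}(|u|+r^2).
\]
Fixing $\sigma$ small, we conclude that $\fint_{B_r(x)}|u|\ge cr^2L$ for small $r$.

Next let $h$ be the harmonic replacement of $u$ in $B_r(x)$. Minimality and \eqref{eq:F} give $\fint_{B_r(x)}|\n(u-h)|^2\le CL\fint_{B_r(x)}(|u-h|+r^2)$. By Poincar\'e's inequality, the left-hand side is at most $Cr^2L^2$. With the interior gradient estimate for $h$, this yields
\[
r\fint_{B_{r/2}(x)}|\n u|\le C\fint_{B_r(x)}|u|+Cr^2L\le C\fint_{B_r(x)}|u|.
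\]
Lemma \ref{lem:cubes} now gives $|B\cap\{|u|\le t\}|\le Ct^{\b/3}$. In particular $\log|u|\in L^1(B)$. By \eqref{eq:F} and dominated convergence we may differentiate $E(u+t\vp)$ at $t=0$, so $u$ is a solution.
\end{proof}

At scales where $u$ is small, the equation is close to a multiple of $\Delta u=\theta(u)$, in the following sense.

\begin{lemma}\label{lem:freeze}
Let $\l_++\l_-\ge0$, let $u$ be a solution, and let $M\ge2$, $k\ge1$. If $|u|\le Mkr_k^2\le r_k$ on $B_{2r_k}(x)\subset B_R$, then
\[
\Big(\fint_{B_{r_k}(x)}\big|f(u)+\log(kr_k^2)\,\theta(u)\big|^q\Big)^{1/q}\le C\log M.
\]
\end{lemma}

\begin{proof}
For $v$ as in Lemma \ref{lem:kato}, let $\tilde v=v(x+r_k\,\cdot)/(kr_k^2)$. Then $|\tilde v|\le M$ on $B_2$. Since $-\log|v|\ge L_k$, \eqref{eq:kato} gives $\Delta\tilde v\ge c1_{\{\tilde v\ne0\}}$. By Lemma \ref{lem:sublevel}, $|B_1\cap\{0<|\tilde v|\le t\}|\le C(Mt^{1/3})^\b$. Hence the $L^q(B_1)$ norm of $1_{\{\tilde v\ne0\}}\log|\tilde v|$ is at most $C\log M$. The conclusion follows, because $f(u)+\log(kr_k^2)\theta(u)=-\theta(u)\log(|u|/(kr_k^2))$.
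\end{proof}

\section{Optimal Growth via Averaged Hessians}\label{sec:growth}

In this section, either $u$ is a solution and $\l_++\l_-\ge0$, or $u$ is a minimizer and $n=2$. Fix a point of $B_{R/2}$ and translate it to the origin. Define $H_k,A_k,\w_{s,k}$ with $w=u$, and let
\[
m_k=|A_k|,\qquad\mu_k=m_k/k,\qquad\ell(x)=u(0)+\n u(0)\cdot x.
\]
By Proposition \ref{prop:subopt} and Lemma \ref{lem:linear}, there is $C_1\ge1$ such that, whenever $r_k\le R/4$,
\begin{gather}
\|f(u)\|_{q,k}+\w_{q,k}+|A_{k+1}-A_k|\le C_1k,\qquad m_k\le C_1k^2,\label{eq:basic}\\
|u-\ell-\tfrac12A_kx\cdot x|+r_k|\n u-\n u(0)-A_kx|\le C_1kr_k^2\quad\text{on }B_{r_k}.\label{eq:taylor}
\end{gather}
Our task is to improve $m_k\le C_1k^2$ to $m_k\le Ck$.

We will choose, in this order, $\delta\in(0,1)$ small, $K\ge10C_1$ large, and $k_0\ge10$ large. Set
\[
W_k=|u(0)|+r_k|\n u(0)|,\qquad Z_k=(m_k+Kk)r_k^2,\qquad k_1=\inf\{k\ge k_0:W_k\ge\delta Z_k\}.
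\]
Thus $k_1$, which may be infinite, is the first scale at which the affine part of $u$ matters. We treat the scales before and after $k_1$ separately.

\begin{lemma}\label{lem:growth}
For suitable $\delta,K,k_0$, we have $m_k\le Ck$ for all integers $k\in[k_0,k_1]$.
\end{lemma}

\begin{proof}
Call $k$ \emph{bad} if $k_0\le k<k_1$ and $\mu_k\ge K$. If $k\in[k_0,k_1)$ is not bad, then
\begin{equation}\label{eq:notbad}
m_{k+1}\le(K+C_1)k.
\end{equation}
If $k$ is bad, then $W_k\le2\delta m_kr_k^2$. With $p_k=A_kx\cdot x/m_k$, \eqref{eq:taylor} gives
\begin{equation}\label{eq:close}
\Big|\frac{u(r_kx)}{m_kr_k^2}-\frac12p_k(x)\Big|\le\sigma:=2\delta+\frac{C_1}K\qquad\text{on }B_1.
\end{equation}
Also $|u|\le Cm_kr_k^2$ on $B_{2r_k}$, by \eqref{eq:taylor} at the scale $k-1$. If $\l_++\l_-\ge0$ and $k_0$ is large, Lemma \ref{lem:freeze} therefore applies at every bad $k$, and
\begin{equation}\label{eq:frozen}
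\|f(u)-b_k\theta(u)\|_{q,k}\le C\log\mu_k,\qquad\text{where }b_k=-\log(kr_k^2)\in[k,2k].
\end{equation}

\emph{Case 1: $\l_++\l_->0$.} Let $k$ be bad. By \eqref{eq:close}, $\theta(u(r_kx))=\theta(p_k(x))$ unless $|p_k(x)|\le2\sigma$. So \eqref{eq:sign}, \eqref{eq:frozen} and $\mu_k\le C_1k$ give
\[
A_k:P[f(u(r_k\,\cdot))]\ge m_k\big((c-C\sigma)b_k-C\log k\big)\ge\frac c2km_k,
\]
provided that $\sigma$ is small and $k_0$ is large. By Lemma \ref{lem:linear}(1),
\[
m_{k+1}^2\le m_k^2-ckm_k+C_1^2k^2\le m_k^2
\]
if $K\ge C_1^2/c$. Together with \eqref{eq:notbad}, this gives $m_k\le\max\{m_{k_0},(K+C_1)k\}$ for $k\le k_1$.

\emph{Case 2: $\l_++\l_-=0$.} Now $\theta(u)=\l_+1_{\{u\ne0\}}$. Write $\w_k=\w_{2,k}$. Since $D^2u=0$ almost everywhere on $\{u=0\}$, this set occupies a fraction at most $\w_k^2/m_k^2$ of $B_{r_k}$. For bad $k$, \eqref{eq:frozen} gives
\[
\|f(u)-\l_+b_k\|_{2,k}\le CK^{-1}\w_k+C\log\mu_k.
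\]
In Lemma \ref{lem:linear}(2), fix $j$ with $C2^{-j}\le\frac14$, and then take $K$ large. We obtain
\begin{equation}\label{eq:decay}
\w_{k+j}\le\tfrac12\w_k+C\log\mu_k\qquad\text{for bad }k.
\end{equation}

It suffices to bound $\mu=\mu_{k^*}$ for those $k^*\in[k_0,k_1]$ with $\mu_{k^*}=\max_{k_0\le k\le k^*}\mu_k\ge K$. Let $k'\le k^*$ be the smallest index such that every $k\in[k',k^*)$ is bad. Either $k'=k_0$ or \eqref{eq:notbad} applies to $k'-1$, so $m_{k'}\le Ck'$. By \eqref{eq:basic} and \eqref{eq:decay},
\[
|A_{k+1}-A_k|\le C\w_k\le C2^{-(k-k')/j}k'+C\log\mu\qquad\text{for }k'\le k<k^*.
\]
Summing gives $\mu k^*=m_{k^*}\le Ck^*(1+\log\mu)$. Hence $\mu\le C$.

\emph{Case 3: $\l_++\l_-<0$, $n=2$, and $u$ is a minimizer.} If there is no bad index we are done by \eqref{eq:notbad}. Otherwise let $k$ be the first one, and put $m=m_k$, $\mu=\mu_k$ and $J=\lceil\mu^{2/3}\rceil$. Since $\mu\le\max\{K+C_1,C_1k_0\}$, it is enough by \eqref{eq:basic} to prove that $k_1\le k+J$. Suppose not.

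As $K\le\mu\le C_1k$, we have $J\le Ck^{2/3}\le k$, and $|A_i-A_k|\le2C_1Jk\le CK^{-1/3}m$ for $k\le i\le k+J$. For these $i$ we also have $W_i\le4\delta mr_i^2$. Use polar coordinates $(\r,\phi)$. For $r_{k+J}\le\r\le r_k$, \eqref{eq:taylor} shows that $\phi\mapsto u(\r,\phi)/(m\r^2)$ is within $C(\delta+K^{-1/3})$, in $C^1$, of a rotation of $2^{-3/2}\cos2\phi$. Hence, for $\delta$ small and $K$ large,
\begin{equation}\label{eq:angles}
c\min\Big\{1,\frac s{m\r^2}\Big\}\le|\{\phi:|u(\r,\phi)|\le s\}|\le\frac{Cs}{m\r^2}\qquad\text{for }s>0.
\end{equation}

We have $F(hs)=hF(s)-(h\log h)s\theta(s)$ for $h>0$, and $|F(s+1)+F(s-1)-2F(s)|\le C/(1+|s|)$. Thus, for $0<h<1$,
\[
F(s+h)+F(s-h)-2F(s)\le(\l_++\l_-)|\log h|(h-|s|)^++\frac{Ch^2}{h+|s|}.
\]
Let $\vp=h_0\psi(\r)$, where $h_0=r_{k+J}^2$, $\psi=\sin(\pi J^{-1}\log_2(r_k/\r))$ for $r_{k+J}\le\r\le r_k$, and $\psi=0$ otherwise. Where $\vp>0$ we have $\vp\le m\r^2$ and $|\log\vp|\ge k$. So \eqref{eq:angles} gives
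\begin{align*}
\int_0^{2\pi}F(u+\vp)+F(u-\vp)-2F(u)\,d\phi&\le\frac{\vp^2}{m\r^2}\Big(-ck+C\log\frac{2m\r^2}\vp\Big)\\
&\le\frac{h_0^2}{m\r^2}\big(-ck\psi^2+C(J+\log k)\big).
\end{align*}
Also $\int|\n\vp|^2\le Ch_0^2/J$. For large $k_0$, \eqref{eq:second} now yields $0\le C/J-cJ/\mu$, with constants independent of $K$. Since $J^2/\mu\ge K^{1/3}$, this is false for large $K$.
\end{proof}

From now on $\delta,K,k_0$ are fixed. Beyond the scale $k_1$, the Laplacian of $u$ is close to a function of one variable. Let $\nu$ be as in Theorem \ref{thm:main}, evaluated at the origin, and set
\[
T_k=H_k-(\tr H_k)\,\nu\otimes\nu,\qquad\gamma=(3/5)^{1/4},\qquad\Lambda=\max\{|\l_+|,|\l_-|\}.
\]

\begin{lemma}\label{lem:affine}
For $k\ge k_1$,
\[
|T_{k+1}-T_k|\le Ck\gamma^{k-k_1}\qquad\text{and}\qquad|\tr H_k|\le2\Lambda L_k+C+Ck\gamma^{k-k_1}.
\]
In particular $|T_k|\le Ck_1$.
\end{lemma}

\begin{proof}
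We have $W_{k+1}\ge\frac12W_k$. Since $K\ge10C_1$ and $k\ge10$, we also have $Z_{k+1}\le\frac3{10}Z_k$. Thus
\[
\e_k:=Z_k/W_k\le\delta^{-1}(3/5)^{k-k_1},\qquad\delta r_k^2\le W_k\le C.
\]
For every $s>0$, the set $\{|\ell|\le sW_k\}$ occupies a fraction at most $Cs$ of $B_{r_k}$. Consequently
\begin{equation}\label{eq:fell}
\|f(\ell)\|_{2,k}\le\Lambda|\log W_k|+C\le2\Lambda L_k+C.
\end{equation}

We claim that $\|f(u)-f(\ell)\|_{1,k}\le Ck\e_k^{1/4}$. By \eqref{eq:basic} and \eqref{eq:fell} we may assume $\e_k\le\frac14$. By \eqref{eq:taylor}, $|u-\ell|\le\e_kW_k$ on $B_{r_k}$. Where $|\ell|>\e_k^{1/2}W_k$, this gives $|u/\ell-1|\le\e_k^{1/2}$, and so $|f(u)-f(\ell)|\le C\e_k^{1/2}$. The remaining set has relative measure at most $C\e_k^{1/2}$, and contributes at most $Ck\e_k^{1/4}$ by the Cauchy--Schwarz inequality. This proves the claim, and with \eqref{eq:fell} the bound on the trace.

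Let $U\in W^{2,q}_{\rm loc}$ be a function of $x\cdot\nu$ alone with $\Delta U=f(\ell)$. Since $D^2U=(\Delta U)\nu\otimes\nu$, the matrices $T_k$ are the same for $u-U$ as for $u$. Lemma \ref{lem:linear}(1), applied to $u-U$, gives the bound on $T_{k+1}-T_k$. Finally $|T_{k_1}|\le Ck_1$ by Lemma \ref{lem:growth}, and we sum.
\end{proof}

\section{Optimal Regularity}\label{sec:opt}

We keep the notation of Section \ref{sec:growth}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:unstable}(1)]
Proposition \ref{prop:subopt} gives $u\in C^1(B_R)$, with a local bound on $\n u$. Lemmas \ref{lem:growth} and \ref{lem:affine} give $|H_k|\le Ck$ for all $k\ge k_0$. By \eqref{eq:taylor}, $|\n u-\n u(0)|\le Ckr_k$ on $B_{r_k}$. The center was arbitrary, so \eqref{eq:loglip} follows.

Suppose that $u(0)\ne0$. Since $W_k\ge r_k(|u(0)|+|\n u(0)|)$ and $Z_k\le Ck^2r_k^2$,
\begin{equation}\label{eq:k1}
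k_1\le C\big(1+|\log(|u(0)|+|\n u(0)|)|\big)\le C\big(1+|\log|u(0)||\big).
\end{equation}
As $u$ is smooth near the origin, $T_k\to D^2u(0)-\Delta u(0)\,\nu\otimes\nu$. Thus \eqref{eq:hess} follows from $|T_k|\le Ck_1$.
\end{proof}

To find the best constant we need the following consequence of the known theory of the two-phase obstacle problem.

\begin{lemma}\label{lem:global}
Let $\l_\pm>0$, and let $v$ solve $\Delta v=\theta(v)$ in $\R^n$ with $|v|\le C(1+|x|^2)$. If $v$ changes sign, it is a function of one variable. In all cases $0\le(\sgn v)D^2v\le\Lambda I$ on $\{v\ne0\}$.
\end{lemma}

\begin{proof}
By the $C^{1,1}$ estimate of \cite{U} and scaling, $D^2v$ is bounded. Nonnegative global solutions of the obstacle problem are convex \cite{C}, which settles the case where $v$ has one sign.

Suppose that $v^\pm(x_\pm)>0$ at two points $x_\pm$. The maximum principle gives $\sup_{B_r(x_\pm)}v^\pm\ge\l_\pm r^2/(2n)$. Let $v_\infty$ be a $C^1_{\rm loc}$ limit of $t^{-2}v(t\,\cdot)$ along a sequence $t\to\infty$. It is a global solution with bounded Hessian, $|v_\infty|\le C|x|^2$, and $0\in\p\{v_\infty>0\}\cap\p\{v_\infty<0\}$. By the theorem of \cite{SUW}, such a solution is a rotation of $\frac{\l_+}2(x_n^+)^2-\frac{\l_-}2(x_n^-)^2$. In particular no directional derivative of $v_\infty$ changes sign.

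Suppose that $w=\p_ev$ changes sign, and translate so that $w(0)=0$. The functions $w^\pm$ are subharmonic \cite{U}. The Alt--Caffarelli--Friedman formula and its standard upper bound (see \cite[Chapter 2]{PSU}) give, for $r<t$,
\[
\frac1{r^4}\int_{B_r}\frac{|\n w^+|^2}{|x|^{n-2}}\int_{B_r}\frac{|\n w^-|^2}{|x|^{n-2}}\le\frac C{t^{2n+4}}\int_{B_{2t}}(w^+)^2\int_{B_{2t}}(w^-)^2.
\]
The right-hand side tends to zero along our sequence, while the left-hand side is positive for large $r$. So no directional derivative of $v$ changes sign. All values of $\n v$ are then parallel, and $D^2v=\theta(v)\,e\otimes e$ for a fixed unit vector $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
\emph{Step 1: blow-ups.} Consider solutions $u_j$ with a common $L^1$ bound, each with a chosen center in $B_{R/2}$ translated to the origin. We omit the index $j$ from $k_1,H_k,T_k$. Suppose that $l=l_j\to\infty$ and $l\le k_1$, and set
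\[
v_j(x)=\frac{u_j(r_lx)}{2L_lr_l^2}.
\]
We have $W_l\le W_{l-1}<\delta Z_{l-1}\le Clr_l^2$. With the log-Lipschitz bound just proved, this gives $|v_j|\le C(1+|x|^2)$ on balls which exhaust $\R^n$. By Lemma \ref{lem:freeze}, $\Delta v_j-\theta(v_j)\to0$ in $L^q_{\rm loc}$. Along a subsequence, $v_j\to v$ in $C^1_{\rm loc}$ and weakly in $W^{2,q}_{\rm loc}$. Then $\Delta v=\theta(v)$ on $\{v\ne0\}$, and $D^2v=0$ almost everywhere on $\{v=0\}$. So Lemma \ref{lem:global} applies to $v$. For every fixed $N\ge0$,
\begin{equation}\label{eq:limH}
\frac{H_{l+N}}{2L_l}\to\fint_{B_{r_N}}D^2v,\qquad\text{and}\qquad\Big\|\fint_{B_{r_N}}D^2v\Big\|\le\Lambda.
\end{equation}

If $l=k_1$ for all $j$, then $|v(0)|+|\n v(0)|>0$, and there are two possibilities.
\begin{enumerate}
\item[(A)] $v(0)\ne0$. Then $\Delta v_j$ is bounded in $C^1$ near the origin, and $v_j\to v$ in $C^2$ there by Schauder estimates. So $D^2u_j(0)/(2L_l)\to D^2v(0)$, and $H_{k}/(2L_l)\to D^2v(0)$ whenever $k-l\to\infty$.
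\item[(B)] $v(0)=0$. Then $\n v(0)\ne0$, so $v$ changes sign and depends only on $x\cdot\n v(0)$. By \eqref{eq:limH}, $T_{l+N}=o(l)$ for each $N$. By Lemma \ref{lem:affine}, $|T_k-T_{l+N}|\le C(l+N)\gamma^N$ for $k\ge l+N$. Hence $\sup_{k\ge l}|T_k|=o(l)$.
\end{enumerate}

\emph{Step 2: proof of \eqref{eq:sharp}.} We claim that at every center
\begin{equation}\label{eq:Hsharp}
\|H_k\|\le(2\Lambda+\e)L_k+C_\e\qquad\text{for }k\ge k_0.
\end{equation}
Otherwise there are $u_j$ and $k=k(j)$ with $\|H_k\|>(2\Lambda+\e)L_k+j$. Then $k\to\infty$, since $|H_k|\le Ck$. If $k_1$ stayed bounded along a subsequence, Lemma \ref{lem:affine} would give $\|H_k\|\le2\Lambda L_k+O(1)$. So $l=\min\{k,k_1\}\to\infty$, and Step 1 applies. By \eqref{eq:limH} we must have $k-l\to\infty$, and thus $l=k_1$. In case (A), $\|H_k\|\le(2\Lambda+o(1))L_l$. In case (B), Lemma \ref{lem:affine} gives $\|H_k\|\le|\tr H_k|+|T_k|\le(2\Lambda+o(1))L_k$. Both are contradictions, so \eqref{eq:Hsharp} holds.

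Let $x,y\in B_{R/2}$ with $d=|x-y|$ small, and assume $\e<1$. Choose $k$ with $\e d/2<r_k\le\e d$, and let $G(z)=\fint_{B_{r_k}(z)}\n u$. The derivative of $G$ at $z$ is the matrix $H_k$ centered at $z$, and $|G-\n u|\le Cr_kL_k$ on $B_{R/2}$. Hence
\[
|\n u(x)-\n u(y)|\le d\big((2\Lambda+C\e)L_k+C_\e\big).
\]
Since $L_k\le|\log d|+\log(2/\e)$, we obtain \eqref{eq:sharp} after renaming $\e$. For $d$ bounded below it follows from the bound on $\n u$.

\emph{Step 3: proof of \eqref{eq:convex}.} Suppose that the least eigenvalue of $(\sgn u_j(0))D^2u_j(0)$ is below $-\e|\log|u_j(0)||-j$. By Theorem \ref{thm:main}, $u_j(0)\to0$, so $f(u_j(0))$ has the sign of $u_j(0)$. Recall that
\[
D^2u_j(0)=f(u_j(0))\,\nu\otimes\nu+\lim_{k\to\infty}T_k.
\]
Since $|T_k|\le Ck_1$, we must have $k_1\to\infty$. Apply Step 1 with $l=k_1$. In both (A) and (B), $(\sgn u_j(0))D^2u_j(0)\ge-o(k_1)I$. By \eqref{eq:k1} this is a contradiction.

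\emph{Step 4: optimality.} We may assume that $\Lambda=\l_+$. Let $U(t)=0$ for $t\le0$, and define $U(t)$ for small $t>0$ by $t=\int_0^{U(t)}(2F(s))^{-1/2}ds$. Then $U(x_1)$ is a solution near the origin. As $t\downarrow0$ we have $t\sim(2U/(\l_+|\log U|))^{1/2}$. Hence $U\sim\l_+t^2|\log t|$ and $U'=\sqrt{2F(U)}\sim2\l_+t|\log t|$.
\end{proof}

\section{Singular Solutions}\label{sec:example}

Here we prove Theorem \ref{thm:unstable}(2), so $\l_++\l_-<0$. It suffices to treat $n=2,3$. Indeed, a minimizer in three variables, regarded as a function of $n>3$ variables, is a minimizer on the ball of the same radius, by Fubini's theorem.

Let $p(x)=x_1^2+\dots+x_{n-1}^2-(n-1)x_n^2$. We call a function \emph{symmetric} if it is invariant under $O(n-1)\times\{\pm1\}$. The only trace-free symmetric matrices invariant under this group are the multiples of $D^2p$. So by \eqref{eq:sign},
\[
(\log2)\,P[\theta(p)]=-a\,D^2p\qquad\text{for some }a>0.
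\]
Let $R=r_N$ with $N$ large. In this section constants depend only on $n$ and $\l_\pm$. Let $\cK$ be the set of symmetric $w\in C^1(\overline{B_R})$ with $w(0)=0$ such that, for every $k\ge N$,
\begin{equation}\label{eq:K}
\sup_{B_{r_k}}|\n w-\a\n p|\le k^{3/2}r_k\qquad\text{for some }\a\in[\tfrac12ak^2,2ak^2].
\end{equation}
For large $N$, every $w\in\cK$ has $\n w(0)=0$ and $|\n w(x)|\ge c|x||\log|x||^2$. The next two lemmas therefore complete the proof.

\begin{lemma}\label{lem:fixed}
For large $N$ there is a solution $u\in\cK$. For all $k\ge N$ it satisfies $\|D^2u\|_{q,k}\le Ck^2$ and $\|\log|u|\|_{q,k}\le Ck$.
\end{lemma}

\begin{proof}
The set $\cK$ is closed and convex, and for large $N$ it contains $a(\log_2|x|)^2p(x)$. Let $w\in\cK$ and $k\ge N$, and take $\a$ as in \eqref{eq:K}. Then $w_k=w(r_k\,\cdot)/(\a r_k^2)$ satisfies $\|w_k-p\|_{C^1(B_1)}\le Ck^{-1/2}$. Since $\n p\ne0$ on $\overline\Sigma$, we have $|\Sigma\cap\{|w_k|\le s\}|\le Cs$ for all $s>0$. Moreover $\theta(w_k)=\theta(p)$ on $\Sigma$ outside a set of measure $Ck^{-1/2}$. From $\log|w(r_k\,\cdot)|=-2L_k+\log\a+\log|w_k|$ we obtain
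\begin{equation}\label{eq:fw}
\|f(w(r_k\,\cdot))-2L_k\theta(p)\|_{L^q(\Sigma)}=o(k)
\end{equation}
as $k\to\infty$, uniformly in $w$ and $N$. Summing over annuli, we also obtain $\|\log|w|\|_{q,k}\le Ck$, and hence $\|f(w)\|_{q,k}\le Ck$.

Let $z_0$ be the Newtonian potential of $f(w)1_{B_R}$, and define
\[
\mathcal Tw=z=aN^2p+z_0-z_0(0).
\]
Then $z$ is symmetric, so $\n z(0)=0$ and its matrices $A_k$ have the form $\a_kD^2p$. The Calder\'on--Zygmund estimate gives $\w_{q,N}\le CN$ and $\a_N=aN^2+O(N)$. By Lemma \ref{lem:linear}(1) and \eqref{eq:fw}, $\a_{k+1}-\a_k=2ak+o(k)$. For large $N$, therefore, $\a_k\in[\frac12ak^2,2ak^2]$ for all $k\ge N$. Lemma \ref{lem:linear}(3) gives $\|D^2z\|_{q,k}\le Ck^2$ and
\[
\sup_{B_{r_k}}|\n z-\a_k\n p|\le Ckr_k\le k^{3/2}r_k.
\]

Thus $\mathcal T$ maps $\cK$ into itself. Its image is bounded in $W^{2,q}$, hence precompact in $C^1$. If $w^{(i)}\to w$ in $\cK$, then $f(w^{(i)})\to f(w)$ almost everywhere, because $|\{w=0\}|=0$, and so weakly in $L^q$. Hence $\mathcal T$ is continuous, and Schauder's theorem provides a fixed point.
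\end{proof}

\begin{lemma}
If $n=3$ and $N$ is large, the solution of Lemma \ref{lem:fixed} is a minimizer on $B_R$.
\end{lemma}

\begin{proof}
We may assume $|u|\le1$. First let $\vp\in C_c^\infty(B_R\setminus\{0\})$ with $|\vp|\le2$. Set
\[
\Phi(s,h)=\int_0^h\big(F(s+t)-F(s)\big)dt,\qquad X=\frac{\n u}{|\n u|^2},\qquad Y=1+|\log|u||.
\]
Since $\p_s\Phi=F(s+h)-F(s)-hf(s)$, the equation gives
\[
E(u+\vp)-E(u)=\int\tfrac12|\n\vp|^2+\p_s\Phi(u,\vp).
\]
By \eqref{eq:F}, $|\p_h\Phi(u,\vp)|\le CY|\vp|$ and $|\Phi(u,\vp)|\le CY\vp^2$. We have $X\in W^{1,6}_{\rm loc}(B_R\setminus\{0\})$ and $Y\in L^6$. The latter justifies the chain rule $\n F(u)=f(u)\n u$, by truncating $f$. Now integrate $\operatorname{div}(\Phi(u,\vp)X)$ and use $X\cdot\n u=1$. With $V=Y^2|X|^2+Y|\operatorname{div}X|$, we get
\begin{equation}\label{eq:parts}
\Big|\int\p_s\Phi(u,\vp)\Big|\le C\int V^{1/2}|\vp||\n\vp|+V\vp^2.
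\end{equation}

On the annulus $r_k\Sigma$ we have $|X|\le C/(k^2r_k)$ and $|\operatorname{div}X|\le C|D^2u|/(k^4r_k^2)$. Lemma \ref{lem:fixed} and H\"older's inequality then give $\|V\|_{L^{3/2}(r_k\Sigma)}\le C/k$. By Sobolev's inequality on each annulus and Hardy's inequality in $\R^3$,
\[
\int V\vp^2\le\frac CN\int|\n\vp|^2+\frac{\vp^2}{|x|^2}\le\frac CN\int|\n\vp|^2.
\]
So the right-hand side of \eqref{eq:parts} is at most $CN^{-1/2}\int|\n\vp|^2$, and $E(u+\vp)\ge E(u)$ for large $N$. By density this holds for all $\vp\in H^1_0(B_R)$ with $|\vp|\le2$.

Finally, let $v\in u+H^1_0(B_R)$ be arbitrary, and let $\bar v$ be its truncation to $[-1,1]$. We have just shown that $E(\bar v)\ge E(u)$. Since $f(\pm1)=0$ and $|f'(t)|\le C$ for $|t|\ge1$,
\[
E(v)-E(\bar v)\ge\int\tfrac12|\n(v-\bar v)|^2-C(v-\bar v)^2.
\]
As $v-\bar v\in H^1_0(B_R)$ and $R$ is small, this is nonnegative by Poincar\'e's inequality.
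\end{proof}

\end{document}
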